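\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Well localized operators without paraproducts]{Two weight
inequalities for well localized operators without paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Treil and Volberg showed that Sawyer type conditions characterize
the two weight $L^2$ estimates of Haar multipliers, Haar shifts and all well
localized operators. We give a short proof that uses no paraproducts and no
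Carleson embedding theorem. It rests on one lemma, proved by least squares
and Cramer's rule.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

When does an operator $T$ map one weighted $L^2$ space boundedly into
another? For the maximal function, Sawyer \cite{Saw} found that it is enough
to test the inequality on indicators of cubes. Testing characterizations are
now also known for the Hilbert transform \cite{LSSU,La} and, according to the
recent preprint \cite{LSVW}, for the Riesz transform.

This note is about the dyadic models of singular integrals. The basic
examples, in terms of the normalized Haar functions $h_I$ on the line, are
the Haar multiplier and the Haar shift,
\[
f\mapsto\sum_I\alpha_I\La f,h_I\Ra h_I,\qquad
f\mapsto\sum_I\La f,h_I\Ra\,(h_{I_+}-h_{I_-}).
\]
Nazarov, Treil and Volberg first treated families of Haar multipliers
\cite{NTV99}. In \cite{NTV} they proved that testing suffices for each single
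operator in the much larger class of \emph{well localized} operators. That
theorem was later used for the sharp $A_2$ estimates in \cite{LPR,HPTV}.

The proof in \cite{NTV} constructs two paraproducts and compares their Haar
matrices with that of $T$. The paraproducts are bounded by the Carleson
embedding theorem, and the remaining diagonals and the coarse scale terms are
estimated separately. The later versions \cite{HPTV,Vu,BW,BCTW} follow the
same plan. Benge \cite{Be} works with stopping cubes, but he also separates
the diagonals and finishes with the Carleson embedding theorem.

We estimate the whole lower triangular part of $T$ at once. Let $E_k$ be the
averaging over cubes of generation $k$, and let $\Delta_k=E_k-E_{k-1}$. The
inequality we need is
\begin{equation}\label{goal}
\sum_k\|\Delta_kTE_kf\|^2\le C\|f\|^2 .
\end{equation}
Now $E_kf$ is the step function $\phi$ of generation $k$ that minimizes
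$\|f-\phi\|^2$. Add to this quantity the penalty
$s\sum_{j\ge k}\|\Delta_jT\phi\|^2$. The new minimizers satisfy \eqref{goal}
with $C=1/s$, for a one line reason that has nothing to do with the structure
of $T$. Localization makes them rational functions of $s$ of bounded degree,
and this lets us return to $s=0$. The complete argument is in
Section~\ref{s:proof}; it cites nothing.

The closest earlier work is the proof of the matrix Carleson embedding
theorem by Culiuc and Treil \cite{CT}. From it we take the idea of
introducing a parameter and removing it by Cramer's rule; they credit the
parameter to Nazarov and to \cite{NPTV}. Our minimum also has the same form
as their Bellman function, whose scalar version goes back to the work of
Nazarov, Treil and Volberg, see \cite{NTV99}. What seems to be new is to apply
this device to $T$ itself rather than to a Carleson sequence, with the
nesting of the minimization problems in place of a convexity computation. The
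telescoping over scales in the last step is standard, cf.~\cite{BCR}.

\section{Band operators: definitions and the two weight theorem}

\subsection{Definitions}
All cubes are standard dyadic cubes in $\R^N$. We write $\ell(Q)$ for the
side length of $Q$, $Q^{(j)}$ for its ancestor of side $2^j\ell(Q)$, and
$\cD_k$ for the family of cubes of side $2^{-k}$. A \emph{$\nu$-Haar
function} on $R$ is a function that vanishes off $R$, is constant on each
child of $R$, and has zero integral with respect to the measure $\nu$. If no
measure is named, Lebesgue measure is meant. Joining every cube to its
children gives a graph, and distance in this graph is called \emph{tree
distance}.

\begin{dfn}
A bounded operator $T$ on $L^2(\R^N)$ is a \emph{band operator} of radius $r$
if $\La Th_Q,h_R\Ra=0$ for all Haar functions $h_Q$, $h_R$ on cubes $Q$, $R$
at tree distance greater than $r$.
\end{dfn}

\subsection{The two weight theorem}
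The following statement combines Theorems 1.2 and 1.5 of \cite{NTV}, with the
misprints in the latter corrected. We write $u(Q)=\int_Qu\,dx$.

\begin{thm}\label{t:band}
For a band operator $T$ of radius $r$ and nonnegative $u,v\in L^1_\loc$, the
following are equivalent.
\begin{enumerate}
\item[(a)] The operator $v^{1/2}Tu^{1/2}$ is bounded on $L^2$, that is,
\[
\int|T(uf)|^2v\,dx\le C^2\int|f|^2u\,dx\qquad\text{whenever } uf\in L^2 .
\]
\item[(b)] For every cube $Q$,
\[
\int|T(u\chi_Q)|^2v\,dx\le C^2u(Q),\qquad
\int|T^*(v\chi_Q)|^2u\,dx\le C^2v(Q).
\]
\item[(c)] The inequalities in {\rm(b)} hold with the integrals restricted to
$Q$, and
\[
|\La T(u\chi_Q),v\chi_R\Ra|\le Cu(Q)^{1/2}v(R)^{1/2}
\quad\text{if } 2^{-r}\le\ell(R)/\ell(Q)\le2^r.
\]
\end{enumerate}
The three best constants are comparable, with factors depending only on $N$
and $r$.
\end{thm}

\begin{rem}\label{r:trunc}
If $u,v\notin L^2_\loc$, we read (b) and (c) as in \cite{NTV}. Fix
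nonnegative $u_n\nearrow u$ and $v_n\nearrow v$ in $L^2_\loc$, replace
$u\chi_Q$, $v\chi_Q$, $v\chi_R$ by $u_n\chi_Q$, $v_n\chi_Q$, $v_n\chi_R$, and
require the bounds uniformly in $n$. Condition (a) is self-dual, since it
says that $|\La T(uf),vg\Ra|\le C\|f\|_{L^2(u)}\|g\|_{L^2(v)}$ for
$uf,vg\in L^2$. So the choice $f=\chi_Qu_n/u$ and its dual give
(a)$\Rightarrow$(b). The Cauchy--Schwarz inequality gives
(b)$\Rightarrow$(c). Only (c)$\Rightarrow$(a) needs proof.
\end{rem}

\section{Well localized operators and general measures}

\subsection{The definition}
Let $\mu$, $\nu$ be Radon measures on $\R^N$. Let $\cL_k$ be the linear span
of the functions $\chi_Q$, $Q\in\cD_k$, and let $\cL=\bigcup_k\cL_k$. This
space is dense in $L^2(\mu)$ and in $L^2(\nu)$. Functions are identified
almost everywhere, and cubes of measure zero are discarded.

An operator $T$ \emph{acting formally} from $L^2(\mu)$ to $L^2(\nu)$ is a
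sesquilinear form $\La Tf,g\Ra_\nu$ defined for $f,g\in\cL$. Its formal
adjoint is given by $\La f,T^*g\Ra_\mu=\La Tf,g\Ra_\nu$. Norms such as
$\|T\chi_Q\|_\nu$ and $\|\chi_QT\chi_Q\|_\nu$ are defined by duality with
$\cL$. When they are finite, they are the norms of actual functions in
$L^2(\nu)$.

\begin{dfn}\label{d:wl}
The operator $T$ is \emph{lower triangularly localized} with radius $r\ge0$
if, for every $\nu$-Haar function $h_R$ on $R$,
\begin{equation}\label{wl}
\La T\chi_Q,h_R\Ra_\nu=0\qquad\text{whenever } \ell(R)=2\ell(Q)
\text{ and } R\not\subset Q^{(r+1)}.
\end{equation}
It is \emph{well localized} if $T$ and $T^*$ both have this property.
\end{dfn}

\begin{rem}
The usual definition \cite{BW,Vu,BCTW} imposes vanishing conditions for all
$\ell(R)\le2\ell(Q)$. It includes \eqref{wl}, which is all that we use. The
definition printed in \cite{NTV} has $\ell(R)\le\ell(Q)$ instead. This is a
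known misprint, see \cite{BW,BCTW}, and the theorem is false if it is taken
literally. Indeed, let $h_j$ be the normalized Haar function on $[j,j+1)$,
and let $T=\sum a_{ij}\La\,\cdot\,,h_j\Ra h_i$, where $(a_{ij})$ is the
direct sum over $n$ of the $n\times n$ matrices with all entries $n^{-1/2}$.
Take $\mu=\nu=dx$. Then $T=T^*$, $\|T\chi_Q\|\le|Q|^{1/2}$, and
$T\chi_Q\perp h_R$ whenever $\ell(R)\le\ell(Q)$, but $T$ is unbounded.
\end{rem}

\subsection{Band operators give well localized operators}

\begin{lm}\label{l:band}
Let $T$ be a band operator of radius $r$. If $F\in L^2$ vanishes on
$R^{(r)}$, then $TF$ and $T^*F$ are constant on $R$.
\end{lm}

\begin{proof}
Let $h$ be a Haar function on a cube $R'\subset R$. Every cube within tree
distance $r$ of $R'$ lies in $R^{(r)}$. So $T^*h$ is supported on $R^{(r)}$,
and $\La TF,h\Ra=0$. Such $h$ span the functions on $R$ with mean zero, so
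$TF$ is constant on $R$. The same applies to $T^*$.
\end{proof}

Let $u,v\in L^2_\loc$, $d\mu=u\,dx$ and $d\nu=v\,dx$. Then $f\mapsto T(uf)$
acts formally from $L^2(\mu)$ to $L^2(\nu)$, with adjoint $g\mapsto T^*(vg)$.
It is well localized with radius $r$. Indeed, for $Q$, $R$ as in \eqref{wl},
the cubes $Q^{(r+1)}$ and $R^{(r)}$ are distinct and of equal size, so
$T(u\chi_Q)$ and $T^*(v\chi_Q)$ are constant on $R$.

\subsection{The Sawyer type theorem}
The main result is the following (Theorems 2.2 and 2.3 of \cite{NTV}).

\begin{thm}\label{t:main}
For a well localized operator $T$ of radius $r$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $T$ extends to an operator from $L^2(\mu)$ to $L^2(\nu)$ of norm
at most $C$.
\item[(b)] $\|T\chi_Q\|_\nu\le C\mu(Q)^{1/2}$ and
$\|T^*\chi_Q\|_\mu\le C\nu(Q)^{1/2}$ for every cube $Q$.
\item[(c)] $\|\chi_QT\chi_Q\|_\nu\le C\mu(Q)^{1/2}$ and
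$\|\chi_QT^*\chi_Q\|_\mu\le C\nu(Q)^{1/2}$ for every cube $Q$, and
\begin{equation}\label{wbp}
|\La T\chi_Q,\chi_R\Ra_\nu|\le C\mu(Q)^{1/2}\nu(R)^{1/2}
\quad\text{if } 2^{-r}\le\ell(R)/\ell(Q)\le2^r.
\end{equation}
\end{enumerate}
The three best constants are comparable, with factors depending only on $N$
and $r$.
\end{thm}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, and
(c)$\Rightarrow$(a) is proved in Section~\ref{s:proof}. For $u,v\in L^2_\loc$
this gives Theorem~\ref{t:band}: we obtain (a) for $f\in\cL$, and then for
all $f$ by approximation in $L^2((u+u^2)\,dx)$ and Fatou's lemma.

\subsection{Weights that are only locally integrable}
For $u,v\in L^1_\loc$ the only further task is to give a meaning to $T(uf)$.
By Lemma~\ref{l:band} and duality, a band operator $T$ maps functions of mean
zero on $R$ to functions supported on $R^{(r)}$. Hence the classical
Calder\'on--Zygmund decomposition \cite{St} shows that $T$ is of weak type
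$(1,1)$: the bad part contributes nothing outside the $r$th ancestors of the
selected cubes. So $T$, and likewise $T^*$, extends to $L^1$ and turns $L^1$
convergence into convergence in measure.

Assume (c) of Theorem~\ref{t:band}, read as in Remark~\ref{r:trunc}. Then
$T(u_n\chi_Q)\to T(u\chi_Q)$ in measure. This sequence is bounded in
$L^2_\loc(\nu)$. On $Q$ this is (c), and on each cube of side $2^{-r}\ell(Q)$
outside $Q$ it is a convergent sequence of constants, by Lemma~\ref{l:band}.
Therefore it converges in $L^1_\loc(\nu)$. Similarly,
$T^*(v_n\chi_R)\to T^*(v\chi_R)$ in $L^1_\loc(\mu)$. Passing to the limit in
\[
\La T(u_n\chi_Q),v_n\chi_R\Ra=\La u_n\chi_Q,T^*(v_n\chi_R)\Ra
\]
shows that $T(u\,\cdot)$ and $T^*(v\,\cdot)$ are formal adjoints. Constancy
on cubes and the bounds (c) survive the limit, so Theorem~\ref{t:main} gives
(a) for $f\in\cL$. On a bounded set, $f_j\to f$ in $L^2(\mu)$ implies
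$uf_j\to uf$ in $L^1$. So Fatou's lemma extends (a) to compactly supported
$f$, and then, by a cutoff, to all $f$ with $uf\in L^2$.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Martingale differences}
Let $E_k$ be the averaging over the cubes of $\cD_k$, and let
$\Delta_k=E_k-E_{k-1}$. The $\Delta_k$ are mutually orthogonal projections.
Averages and norms are taken with respect to $\mu$ on the domain side of $T$
and with respect to $\nu$ on the target side. For $\phi\in\cL$, the function
$E_kT\phi$ equals $\La T\phi,\chi_R\Ra_\nu/\nu(R)$ on each $R\in\cD_k$, so
$\Delta_kT\phi$ is also an actual function.

Condition \eqref{wl} says that $\Delta_jT\chi_Q$ is supported on $Q^{(r+1)}$
when $Q\in\cD_j$. By linearity, for a cube $S\in\cD_i$ and $j>i+r$,
\begin{equation}\label{supp}
\text{if $\phi\in\cL_j$ is supported on $S$, then so is $\Delta_jT\phi$.}
\end{equation}
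Put
\[
q_k(\phi)=\sum_{j\ge k}\|\Delta_jT\phi\|^2,\qquad \phi\in\cL_k .
\]

\subsection{Boundedness of the lower triangular part}

\begin{lm}\label{l:main}
Let $T$ be lower triangularly localized, and suppose that for some $K>0$
\begin{equation}\label{test}
q_k(\chi_Q)\le K^2\mu(Q)\qquad\text{for all } k\in\Z,\ Q\in\cD_k .
\end{equation}
Then, for all $f\in\cL$,
\[
\sum_{k\in\Z}\|\Delta_kTE_kf\|^2\le C(N,r)K^2\|f\|^2 .
\]
\end{lm}

\begin{proof}
Let $d=2^{N(r+1)}$, and scale $T$ so that $K^2=1/d$. The space $\cL_k$ is the
direct sum of its subspaces of functions supported on the cubes
$S\in\cD_{k-r-1}$. These subspaces have dimension at most $d$, and by
\eqref{supp} they are orthogonal for the quadratic form $q_k$ as well as in
$L^2(\mu)$. Thus $q_k(\phi)=\La B_k\phi,\phi\Ra_\mu$, where $B_k$ is block
diagonal with blocks $B_S\ge0$. Computing in the basis
$\chi_Q/\mu(Q)^{1/2}$, we get $\tr B_S\le1$ from \eqref{test}.

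\emph{Least squares.} For $s\ge0$ let
\[
m_k=\min_{\phi\in\cL_k}\bigl(\|f-\phi\|^2+s\,q_k(\phi)\bigr).
\]
The minimum is attained at $\phi_k(s)=(I+sB_k)^{-1}E_kf$, and the choice
$\phi=0$ shows that $0\le m_k\le\|f\|^2$. Since $\cL_k\subset\cL_{k+1}$, we
may try $\phi_k(s)$ in the next problem, where the penalty has lost its first
term. This gives
\[
m_{k+1}\le m_k-s\|\Delta_kT\phi_k(s)\|^2 ,
\]
and summing over $k$ we obtain
\begin{equation}\label{free}
s\sum_k\|\Delta_kT\phi_k(s)\|^2\le\|f\|^2 .
\end{equation}

\emph{Return to $s=0$.} Fix $k$ and a point $x\in S\in\cD_{k-r-1}$. By
\eqref{supp}, the value $(\Delta_kT\phi_k(s))(x)$ is a linear functional of
$\chi_S\phi_k(s)=(I+sB_S)^{-1}(\chi_SE_kf)$. So, by Cramer's rule,
\[
p(s)=\det(I+sB_S)\cdot(\Delta_kT\phi_k(s))(x)
\]
is a polynomial of degree less than $d$. Such polynomials form a finite
dimensional space, so $|p(0)|^2\le c_d\int_0^1|p(s)|^2s\,ds$ with $c_d$
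depending only on $d$. Also $\phi_k(0)=E_kf$, and
$0<\det(I+sB_S)\le e^{s\tr B_S}\le e$ for $0\le s\le1$. Hence
\[
|(\Delta_kTE_kf)(x)|^2\le e^2c_d\int_0^1|(\Delta_kT\phi_k(s))(x)|^2\,s\,ds .
\]
Integrate with respect to $\nu$, sum over $k$, and use \eqref{free}. The
result is $\sum_k\|\Delta_kTE_kf\|^2\le e^2c_d\|f\|^2$.
\end{proof}

\subsection{From the testing conditions to \eqref{test}}
Under (b), condition \eqref{test} is just Bessel's inequality for $T\chi_Q$.
Under the weaker condition (c), let $Q\in\cD_k$ and $S=Q^{(r+1)}$. By
\eqref{supp}, the function $\Delta_jT\chi_Q$ equals $\Delta_j(\chi_QT\chi_Q)$
for $j>k+r$, and it equals $\Delta_j(\chi_SE_{k+r}T\chi_Q)$ for
$k\le j\le k+r$. Bessel's inequality and (c) now give
\[
q_k(\chi_Q)\le\|\chi_QT\chi_Q\|^2+
\sum_{R\in\cD_{k+r},\,R\subset S}
\frac{|\La T\chi_Q,\chi_R\Ra_\nu|^2}{\nu(R)}
\le\bigl(1+2^{N(2r+1)}\bigr)C^2\mu(Q).
\]
The same holds for $T^*$. So Lemma~\ref{l:main} applies to both $T$ and
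$T^*$, with a bound $\Lambda^2\|f\|^2$, where $\Lambda$ is $C$ times a
constant depending only on $N$ and $r$.

\subsection{Boundedness of $T$}
Let $f,g\in\cL_n$, and choose $m<n$ so that both are supported on
$[-2^{-m},2^{-m})^N$. Telescoping $\La TE_kf,E_kg\Ra_\nu$ from $k=m$ to $k=n$
gives
\begin{multline*}
\La Tf,g\Ra_\nu=\La TE_mf,E_mg\Ra_\nu+\sum_{k=m+1}^n
\Bigl(\La\Delta_kTE_kf,\Delta_kg\Ra_\nu\\
+\La\Delta_kf,\Delta_kT^*E_kg\Ra_\mu
-\La\Delta_kT\Delta_kf,\Delta_kg\Ra_\nu\Bigr).
\end{multline*}
The first term involves only $2^N$ cubes, all of the same size, so by
\eqref{wbp} its modulus is at most $2^NC\|f\|\,\|g\|$. Each of the three sums
has modulus at most $\Lambda\|f\|\,\|g\|$, by the Cauchy--Schwarz inequality
and Lemma~\ref{l:main}. For the third sum, apply the lemma to $\Delta_kf$ and
keep only the $k$th term, which gives
$\|\Delta_kT\Delta_kf\|\le\Lambda\|\Delta_kf\|$. Therefore
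$\|T\|\le2^NC+3\Lambda$. \hfill\qed

\begin{rem}
The polynomials orthonormal for $s\,ds$ on $[0,1]$ are Jacobi polynomials,
and the one of degree $j$ has square $2(j+1)^3$ at $0$. So one can take
$c_d=d^2(d+1)^2/2$. The bound for $\|T\|$ is then exponential in $r$, as in
\cite{NTV}. We do not recover the polynomial bounds that \cite{HPTV,BCTW}
obtain under additional hypotheses.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Be} P.~Benge, \emph{A two-weight inequality for essentially well
localized operators with general measures}, arXiv:1711.08086.

\bibitem{BCR} G.~Beylkin, R.~Coifman and V.~Rokhlin, \emph{Fast wavelet
transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44}
(1991), 141--183.

\bibitem{BCTW} K.~Bickel, A.~Culiuc, S.~Treil and B.~D.~Wick, \emph{Two
weight estimates with matrix measures for well localized operators},
arXiv:1611.06667.

\bibitem{BW} K.~Bickel and B.~D.~Wick, \emph{Well-localized operators on
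matrix weighted $L^2$ spaces}, arXiv:1407.3819.

\bibitem{CT} A.~Culiuc and S.~Treil, \emph{The Carleson embedding theorem
with matrix weights}, arXiv:1508.01716.

\bibitem{HPTV} T.~Hyt\"onen, C.~P\'erez, S.~Treil and A.~Volberg, \emph{Sharp
weighted estimates for dyadic shifts and the $A_2$ conjecture},
arXiv:1010.0755.

\bibitem{La} M.~T.~Lacey, \emph{Two-weight inequality for the Hilbert
transform: a real variable characterization, II}, Duke Math. J. \textbf{163}
(2014), 2821--2840.

\bibitem{LPR} M.~T.~Lacey, S.~Petermichl and M.~C.~Reguera, \emph{Sharp $A_2$
inequality for Haar shift operators}, Math. Ann. \textbf{348} (2010),
127--141.

\bibitem{LSSU} M.~T.~Lacey, E.~T.~Sawyer, C.-Y.~Shen and I.~Uriarte-Tuero,
\emph{Two-weight inequality for the Hilbert transform: a real variable
characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem{LSVW} J.~Li, C.-Y.~Shen, A.~Volberg and B.~D.~Wick, \emph{Two-weight
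$T1$ theorem for the Riesz transform}, arXiv:2612.32079.

\bibitem{NPTV} F.~Nazarov, G.~Pisier, S.~Treil and A.~Volberg, \emph{Sharp
estimates in vector Carleson imbedding theorem and for vector paraproducts},
J. Reine Angew. Math. \textbf{542} (2002), 147--171.

\bibitem{NTV99} F.~Nazarov, S.~Treil and A.~Volberg, \emph{The Bellman
functions and two-weight inequalities for Haar multipliers}, J. Amer. Math.
Soc. \textbf{12} (1999), 909--928.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{Two weight
inequalities for individual Haar multipliers and other well localized
operators}, Math. Res. Lett. \textbf{15} (2008), 583--597. Theorem numbers
refer to arXiv:math/0702758.

\bibitem{Saw} E.~T.~Sawyer, \emph{A characterization of a two-weight norm
inequality for maximal operators}, Studia Math. \textbf{75} (1982), 1--11.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability
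properties of functions}, Princeton University Press, 1970, Chapters I--II.

\bibitem{Vu} E.~Vuorinen, \emph{$L^p(\mu)\to L^q(\nu)$ characterization for
well localized operators}, arXiv:1412.2127.

\end{thebibliography}

\end{document}
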